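\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Exact critical visibility of $N$-particle Greenberger-Horne-Zeilinger fringes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The visibility above which the $N$-particle interference fringes of a GHZ state have no local hidden variable model, for an unlimited number of phase settings, is determined for every $N\geq4$. It equals $V_N=2(2/\pi)^N(1+2^{-N})\zeta(2N)/\zeta(N)$, which is $34/105$ for four particles. A new Bell inequality and an explicit local model meet at this value. For the GHZ state mixed with white noise and arbitrary generalized measurements, the threshold lies between $V_N/(1+V_N)$ and $V_N$.
\end{abstract}

\maketitle

Perfect Greenberger-Horne-Zeilinger (GHZ) correlations contradict local realism without any use of inequalities \cite{GHZ}. In an interferometer these correlations appear as sinusoidal fringes in the sum of $N$ local phases. Real fringes have a visibility $V<1$, and faint enough fringes can be imitated classically. One would like to know at which visibility this becomes possible.

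Each Bell inequality gives an upper bound on that threshold. Two settings per observer give $2^{(1-N)/2}$ \cite{MERMIN}. \.Zukowski and Kaszlikowski obtained $\sqrt3(2/3)^N$ with three settings \cite{ZK}, and their construction was extended to any number of settings in \cite{NLP}. The limit of that family is \.Zukowski's bound $2(2/\pi)^N$ for a continuum of settings \cite{ZUK}. Related inequalities have recently been tested with up to 80 qubits \cite{CAI}. Computer searches have shown that these bounds are not optimal for small $N$ \cite{VP,DIB,DVP}. The most extensive search, by Designolle, V\'ertesi and Pokutta \cite{DVP}, covers $N\leq10$ and also yields numerical local models. To our knowledge the threshold has not been found for any $N>2$, and even its exponential rate of decrease has not been established.

The aim of this paper is to find the threshold for all $N\geq4$. We derive a Bell inequality that improves on the bounds above, and we show that no further improvement is possible, whatever the number of phase settings. We then extend the local model to all measurements on the noisy GHZ state.

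Consider $N$ separated observers who share the state
\begin{equation}
\rho_V=V|\Psi\rangle\langle\Psi|+(1-V)\frac{\openone}{2^N},\qquad
|\Psi\rangle=\frac{|0\dots0\rangle+|1\dots1\rangle}{\sqrt2}.
\label{state}
\end{equation}
Observer $k$ sets a phase $\phi_k$, measures $\cos\phi_k\,\sigma_x+\sin\phi_k\,\sigma_y$, and obtains $r_k=\pm1$. The results form fringes of visibility $V$,
\begin{equation}
P(r_1,\dots,r_N|\phi_1,\dots,\phi_N)=2^{-N}\Big[1+V\,r_1\cdots r_N\cos\sum_k\phi_k\Big],
\label{fringes}
\end{equation}
with the correlation function $E=V\cos\sum_k\phi_k$. A local hidden variable model represents the probabilities as $\int d\lambda\,\varrho(\lambda)\prod_kP_k(r_k|\lambda,\phi_k)$. Its correlation function therefore has the form
\begin{equation}
E_{HV}=\int d\lambda\,\varrho(\lambda)\prod_kI_k(\lambda,\phi_k),\qquad |I_k|\leq1 .
\label{hv}
\end{equation}
We denote by $V_{cr}(N)$ the supremum of those $V$ for which (\ref{fringes}) has such a model for every finite choice of settings.

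Throughout, $n$, $m$ and $d$ are \emph{odd} positive integers, and $p$ is an odd prime. Let $\ell(n)$ be the Liouville function, equal to $+1$ or $-1$ according as $n$ has an even or odd number of prime factors, counted with multiplicity. It obeys $\ell(dm)=\ell(d)\ell(m)$. The M\"obius function $\mu(n)$ equals $\ell(n)$ for squarefree $n$ and vanishes otherwise. The Euler products give
\begin{equation}
L_N:=\sum_n\frac{\ell(n)}{n^N}=\prod_p\frac1{1+p^{-N}}
=\Big[\sum_n\frac{|\mu(n)|}{n^N}\Big]^{-1}.
\label{L}
\end{equation}
Our main result is that, for $N\geq4$,
\begin{equation}
V_{cr}(N)=V_N:=2\Big(\frac2\pi\Big)^NL_N
=2\Big(\frac2\pi\Big)^N(1+2^{-N})\frac{\zeta(2N)}{\zeta(N)},
\label{main}
\end{equation}
where $\zeta$ is the Riemann zeta function.

We begin with the Bell inequality. For measurable $2\pi$-periodic functions $f_1,\dots,f_N$ with values in $[-1,1]$, put
\begin{equation}
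a_k(n)=\frac i4\int_0^{2\pi}f_k(x)e^{-inx}dx .
\label{a}
\end{equation}
The normalization is such that the square wave $\sgn\sin x$ has the coefficients $1/n$. We shall prove that, for $N\geq4$,
\begin{equation}
B:=\re\sum_n\ell(n)\prod_{k=1}^Na_k(n)\;\leq\;L_N .
\label{bell}
\end{equation}
The term $n=1$ alone is the expression used in \cite{ZUK}, and its maximum is $1$. The remaining terms do not contribute for sinusoidal fringes, but they lower the local bound. The proof separates two cases. Either no harmonic is large, and a crude estimate suffices, or all the $f_k$ are close to square waves of one common frequency.

First, we collect the elementary bounds. Since $\int_0^{2\pi}|\cos(nx+\alpha)|dx=4$ for every $\alpha$, we have $|a_k(n)|\leq1$. Bessel's inequality gives
\begin{equation}
\sum_n|a_k(n)|^2\leq S:=\frac{\pi^2}8=\sum_n\frac1{n^2}.
\label{bessel}
\end{equation}
Write $Q(n)=\prod_k|a_k(n)|$. Because $N\geq4$, the inequality between the geometric and arithmetic means yields
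\begin{equation}
\sqrt{Q(n)}\leq\prod_k|a_k(n)|^{2/N}\leq\frac1N\sum_k|a_k(n)|^2 .
\label{sqrt}
\end{equation}
Thus $\sum_n\sqrt{Q(n)}\leq S$, and $Q$ attains its maximum $A=Q(d)$ at some $d$.

Suppose that $A\leq(39/40)^4$. If $\sqrt A\leq S/2$, then $\sum_nQ(n)\leq S^2/2<0.77$. Otherwise we use $\sum_nQ(n)\leq A+(S-\sqrt A)^2$. The right side increases with $\sqrt A$ in this range, so it is at most
\[
(39/40)^4+\big[S-(39/40)^2\big]^2<0.9037+0.0802<0.984 .
\]
On the other hand,
\[
L_N\geq1-\sum_{n\geq3}n^{-4}=2-\frac{\pi^4}{96}>0.985 .
\]
Hence (\ref{bell}) holds in this case.

From now on let $A>(39/40)^4$. Define $D_k$, $\theta_k$, $b_k$ and $D$ by
\[
a_k(d)=(1-D_k)e^{i\theta_k},\qquad
b_k(m)=e^{-im\theta_k}a_k(dm),\qquad
D=\frac1N\sum_kD_k ,
\]
with $0\leq D_k<1$. Then $A\leq(1-D)^N\leq(1-D)^4$, which implies
\begin{equation}
D<\frac1{40},\qquad 1-A\geq4D-6D^2\geq3.85\,D .
\label{deficit}
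\end{equation}

The key estimate is that the deficit $D_k$ controls the higher harmonics linearly:
\begin{equation}
\Big|b_k(m)-\frac1m\Big|\leq mD_k .
\label{key}
\end{equation}
To show this, let $g(x)=\sgn\sin(dx)-f_k(x-\theta_k/d)$. Then
\[
\Delta(m):=\frac1m-b_k(m)=\frac i4\int_0^{2\pi}g(x)e^{-idmx}\,\mathrm dx .
\]
Since $|f_k|\leq1$, we have $g(x)\sin(dx)\geq0$. The number $\Delta(1)=D_k$ is real, and therefore
\[
D_k=\frac14\int_0^{2\pi}|g(x)|\,|\sin(dx)|\,\mathrm dx .
\]
As $(m-1)/2$ is an integer,
\[
|e^{-idmx}-e^{-idx}|=2\Big|\sin\frac{(m-1)dx}2\Big|\leq(m-1)|\sin(dx)| .
\]
Hence $|\Delta(m)-\Delta(1)|\leq(m-1)D_k$, and (\ref{key}) follows.

Next, fix an integer $J\geq1$. We single out in $B$ the $J$ terms with $n=dm$ and $m<2J$. Let $\Theta=\sum_k\theta_k$ if $\ell(d)=1$, and $\Theta=\pi+\sum_k\theta_k$ if $\ell(d)=-1$. Since $m$ is odd,
\[
\ell(dm)\prod_ka_k(dm)=\ell(m)e^{im\Theta}\prod_kb_k(m).
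\]
Subtracting the series (\ref{L}) term by term, we obtain
\begin{equation}
B-L_N\leq A\cos\Theta-1+\sum_{3\leq m<2J}\frac{1-\cos m\Theta}{m^N}+R_1+R_2+R_3 ,
\label{split}
\end{equation}
where
\[
R_1=\sum_{3\leq m<2J}\Big|\prod_kb_k(m)-\frac1{m^N}\Big|,\qquad
R_2={\sum_n}'Q(n),\qquad
R_3=\sum_{m>2J}\frac1{m^N}.
\]
The primed sum runs over all $n$ that were not singled out, whether or not they are multiples of $d$. We have $1-\cos m\Theta\leq m^2(1-\cos\Theta)$ and $\sum_{m\geq3}m^{2-N}\leq S-1<A$. The explicit sum in (\ref{split}) is thus at most $A(1-\cos\Theta)$, and
\begin{equation}
B-L_N\leq-(1-A)+R_1+R_2+R_3 .
\label{split2}
\end{equation}

It remains to bound the three remainders. Expanding the product and using (\ref{key}) and the inequality of the means, we get
\begin{equation}
R_1\leq\sum_{3\leq m<2J}\Big[\Big(\frac1m+mD\Big)^N-\frac1{m^N}\Big].
\label{R1}
\end{equation}
Inequality (\ref{key}) also gives $|b_k(m)|^2\geq m^{-2}-2D_k$, while
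\[
\sum_{m>2J}\frac1{m^2}\leq\sum_{j=J}^\infty\frac1{4j(j+1)}=\frac1{4J}.
\]
By (\ref{bessel}) it follows that $\sum_n'|a_k(n)|^2\leq1/(4J)+2JD_k$. Together with (\ref{sqrt}) this yields
\begin{equation}
R_2\leq\Big({\sum_n}'\sqrt{Q(n)}\Big)^2\leq\Big(\frac1{4J}+2JD\Big)^2,
\qquad
R_3\leq\frac1{4J(2J+1)^2}.
\label{R23}
\end{equation}
If $D=0$, then $R_1=0$, and (\ref{bell}) follows on letting $J\to\infty$. If $D>0$, we choose $J$ so that
\begin{equation}
8J(J-1)D<1\leq8J(J+1)D .
\label{J}
\end{equation}
Since $D<1/40$, we have $J\geq2$. Treating $J=2$ and $J\geq3$ separately, one finds that $y=8J^2D$ lies in $[2/3,3/2]$ and that $(J-1)D<1/24$. Therefore
\begin{equation}
R_2\leq\frac{(1+y)^2}{2y}D\leq\frac{25}{12}D,\qquad
R_3\leq\frac1{16J^2(J+1)}\leq\frac D{2J}\leq\frac D4 .
\label{R23b}
\end{equation}

For the terms of (\ref{R1}), put $h=m^2D$. By (\ref{J}), $h\leq4J(J-1)D+D<0.525$, so that $1/m+mD=(1+h)/m<4/5$. On $[0,4/5]$ one has $Nx^{N-1}\leq4x^3$. Each term of (\ref{R1}) is thus at most its value for $N=4$, which is
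\[
\frac{4h+h^2(6+4h+h^2)}{m^4}\leq\frac{4D}{m^2}+8.4\,D^2 .
\]
There are $J-1$ terms, and hence
\begin{equation}
R_1\leq\Big[4(S-1)+\frac{8.4}{24}\Big]D\leq1.285\,D .
\label{R1b}
\end{equation}
By (\ref{R23b}) and (\ref{R1b}), $R_1+R_2+R_3\leq3.62\,D$. By (\ref{deficit}) this does not exceed $1-A$. In view of (\ref{split2}), the proof of (\ref{bell}) is complete.

We now turn (\ref{bell}) into inequalities with finitely many settings. Give each observer the $M\geq2$ phases $x_j-\pi/2$, where $x_j=j\pi/M$ and $j=0,\dots,M-1$. For a fixed hidden variable $\lambda$, set $f_k(x)=I_k(\lambda,x_j-\pi/2)$ for $|x-x_j|<\pi/2M$, and extend this function by $f_k(x+\pi)=-f_k(x)$. Then
\[
a_k(n)=is_n\sum_{j=0}^{M-1}I_k(\lambda,x_j-\pi/2)\,e^{-inx_j},\qquad
s_n=\frac1n\sin\frac{n\pi}{2M}.
\]
Let $E_{j_1\dots j_N}$ be the correlation function at these settings. Averaging (\ref{bell}) over $\lambda$ shows that every model (\ref{hv}) satisfies
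\begin{equation}
\sum_{j_1,\dots,j_N}C(j_1+\dots+j_N)\,E_{j_1\dots j_N}\leq L_N,
\label{finite}
\end{equation}
with the coefficients
\[
C(j)=\sum_n\ell(n)\,s_n^N\cos\Big(\frac{n\pi j}M-\frac{N\pi}2\Big).
\]

The quantum prediction is $E_{j_1\dots j_N}=V\cos(\pi j/M-N\pi/2)$, where $j=j_1+\dots+j_N$. Summing the geometric series over each $j_k$ gives
\[
\sum_{j_1,\dots,j_N}\cos\Big(\frac{n\pi j}M-\frac{N\pi}2\Big)\cos\Big(\frac{\pi j}M-\frac{N\pi}2\Big)
=\frac{M^N}2\big[\delta_{n,1}+(-1)^N\delta_{n,-1}\big],
\]
where the Kronecker symbols are taken modulo $2M$. For $n\equiv\pm1$ modulo $2M$ we have $|s_n|=s_1/n$. The left side of (\ref{finite}) therefore equals $\frac V2(Ms_1)^N(1+\epsilon_M)$, with $|\epsilon_M|\leq2\zeta(4)(2M-1)^{-N}$. The inequality is violated whenever
\begin{equation}
V>\frac{2L_N}{(1+\epsilon_M)\,[M\sin(\pi/2M)]^N}.
\label{violation}
\end{equation}
The right side tends to $V_N$ as $M\to\infty$. Thus every visibility above $V_N$ violates local realism with a finite number of settings, and $V_{cr}(N)\leq V_N$.

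To prove the converse we construct a local model at $V=V_N$. It works for every $N\geq2$. We use the idea of removing unwanted harmonics by mixing strategies run at odd multiples of the phases. This idea is due to Krivine, who treated two parties \cite{KRIVINE}. Branciard and Gisin applied it to the simulation of three-particle GHZ correlations with communication \cite{BG}.

The hidden variable is $\lambda=(d,\xi_1,\dots,\xi_N)$. The odd integer $d$ is drawn with probability $L_N|\mu(d)|d^{-N}$, which is normalized by (\ref{L}). The angles $\xi_k$ are uniformly distributed, subject to the constraint that modulo $2\pi$ their sum is $0$ if $\mu(d)=1$, and $\pi$ if $\mu(d)=-1$. Observer $k$ outputs
\begin{equation}
I_k(\lambda,\phi)=\sgn\sin\big[d(\phi+\pi/2)-\xi_k\big].
\label{model}
\end{equation}
Any $N-1$ of the angles are independent and uniform, so all correlations between fewer than $N$ observers vanish. The average over the angles of a product of $N$ functions of the separate $\xi_k$ is a convolution. It retains only those terms in which all factors carry the same harmonic. We insert the series
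\[
\sgn\sin x=\sum_m\frac{2}{i\pi m}\big(e^{imx}-e^{-imx}\big)
\]
and write $\Phi=\sum_k(\phi_k+\pi/2)$. For a fixed $d$, the product of all the results then has the mean
\[
2\Big(\frac2\pi\Big)^N\mu(d)\sum_m\frac{\cos(md\Phi-N\pi/2)}{m^N}.
\]
Now average over $d$ and collect the terms with $md=n$, which is allowed by absolute convergence. The sum $\sum_{d|n}\mu(d)$ is $1$ for $n=1$ and $0$ otherwise, so
\begin{equation}
E_{HV}=V_N\sum_n\frac{\cos(n\Phi-N\pi/2)}{n^N}\sum_{d|n}\mu(d)=V_N\cos\sum_k\phi_k .
\label{exact}
\end{equation}
The model thus reproduces the full distribution (\ref{fringes}) with $V=V_N$, for all settings at once. Lower visibilities are obtained by mixing it with random results. This proves (\ref{main}).

So far the observers could only choose phases. One may ask how much they gain from arbitrary generalized measurements (POVMs) on $\rho_V$. Let $V_{all}(N)$ be the corresponding threshold. We shall show that
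\begin{equation}
\frac{V_N}{1+V_N}\leq V_{all}(N)\leq V_N ,
\label{all}
\end{equation}
where the left inequality holds for $N\geq2$ and the right one for $N\geq4$. The right inequality follows from (\ref{main}). For the left one we compute the outcome of a POVM from hidden results along orthogonal axes, in a frame adapted to the POVM. This technique comes from work on two-qubit Werner states \cite{RENNER,ZHANG}. With $N$ observers it creates an unwanted $N$-body term, which we shall cancel.

Write the elements of a POVM as $q_r(\openone+\vec c_r\cdot\vec\sigma)$, where $q_r\geq0$, $|\vec c_r|\leq1$, $\sum_rq_r=1$ and $\sum_rq_r\vec c_r=0$. Put $w_r=c_{r,x}+ic_{r,y}$ and $z_r=c_{r,z}$. With the index $k$ denoting the parameters of the outcome of observer $k$, the quantum probability is
\begin{equation}
\prod_kq_k\Big[1-V+V\re\prod_kw_k+\frac V2\prod_k(1+z_k)+\frac V2\prod_k(1-z_k)\Big].
\label{povm}
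\end{equation}
For an angle $\alpha$, define real numbers $u_r$, $v_r$ and $t_r$ by
\[
w_r=e^{i\alpha}(u_r+iv_r),\qquad
t_r=\sgn(u_rv_r)\max(0,|u_r|+|v_r|-1).
\]
Each $t_r$ is continuous in $\alpha$, since $|t_r|\leq\min(|u_r|,|v_r|)$, and it changes sign under $\alpha\to\alpha+\pi/2$. Each observer can therefore choose $\alpha$, depending only on the local POVM, so that $\sum_rq_rt_r=0$. The observer then evaluates $X=I_k(\lambda,\alpha)$ and $Y=I_k(\lambda,\alpha+\pi/2)$ from (\ref{model}).

Take $V=V_N/(1+V_N)$ and $\kappa=V_N^{-1/N}$. Since $L_N\geq2-S>1/2$, we have $\kappa<\pi/2<2$. In addition to $\lambda$, the observers share a fair sign $\tau=\pm1$ and a random choice between two rules, both independent of $\lambda$. Observer $k$ outputs $r$ with probability
\begin{align}
&q_r(1+u_rX+v_rY+t_rXY)&&\text{(rule used with probability $1-V$)},\label{rule1}\\
&q_r(1+\tau z_r+\kappa_kt_rXY)&&\text{(rule used with probability $V$)},\label{rule2}
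\end{align}
where $\kappa_1=-\kappa$ and $\kappa_k=\kappa$ for $k\geq2$.

Both expressions sum to one over $r$, and both are nonnegative. Indeed, if $XYu_rv_r\geq0$, the bracket in (\ref{rule1}) is at least $1-|u_r|-|v_r|+|t_r|\geq0$. Otherwise it is at least $1-\big||u_r|-|v_r|\big|-|t_r|$, which is nonnegative because $|u_r|,|v_r|\leq1$. For (\ref{rule2}) it suffices to check that $|z_r|+2|t_r|\leq1$. This is clear if $t_r=0$. If $t_r\neq0$, it follows from the Cauchy-Schwarz inequality $|z_r|+2|u_r|+2|v_r|\leq3$.

As functions of $\xi_k$, the signs $X$ and $Y$ contain only odd harmonics. Their product is a square wave of twice the frequency, which contains only nonzero even harmonics. The constant, odd and even parts of the responses therefore do not mix when we average over the angles. Let $G$ be the mean of $\prod_kX_kY_k$. By (\ref{exact}) and multilinearity, the mean of $\prod_k(u_kX_k+v_kY_k)$ is $V_N\re\prod_kw_k$. Apart from the factor $\prod_kq_k$, the two rules thus give, respectively,
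\[
1+V_N\re\prod_kw_k+G\prod_kt_k
\]
and
\[
\frac12\prod_k(1+z_k)+\frac12\prod_k(1-z_k)-\kappa^NG\prod_kt_k .
\]
We have $V\kappa^N=1-V$ and $(1-V)V_N=V$. In the mixture the terms with $G$ cancel, and what remains is exactly (\ref{povm}). Lower visibilities again follow by adding white noise. This proves (\ref{all}).

In particular, $V_{all}(N)=2(2/\pi)^N[1+O((2/\pi)^N)]$, so both the rate and the prefactor of the nonlocality threshold of $\rho_V$ are determined. The earlier locality bounds known to us for general $N$ decrease at least as fast as $2^{-N}$, as does the separability threshold $1/(1+2^{N-1})$ \cite{DC,LOU}.

The values for several $N$ are as follows.
\begin{center}
\begin{tabular}{c|cc|c|cc}
$N$ & three settings \cite{ZK} & continuum \cite{ZUK} & $V_N$ & $V_N/(1+V_N)$ & separability\\
\hline
3 & 0.5132 & 0.5160 & 0.4913 & 0.3295 & 0.2000\\
4 & 0.3421 & 0.3285 & 0.3238 & 0.2446 & 0.1111\\
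5 & 0.2281 & 0.2091 & 0.2082 & 0.1723 & 0.0588\\
6 & 0.1521 & 0.1331 & 0.1329 & 0.1173 & 0.0303\\
10 & 0.0300 & 0.0219 & 0.0219 & 0.0214 & 0.0019
\end{tabular}
\end{center}
For even $N$ the threshold is rational; for instance, $V_4=34/105$ and $V_6=1382/10395$. It lies below $2(2/\pi)^N$ for every $N$, by a relative amount close to $3^{-N}$. The bound of \cite{ZUK} is thus never optimal, but it is asymptotically exact. The numerical thresholds of \cite{DVP} for finitely many settings, such as $0.32493$ for $N=4$ with 20 settings and $0.20872$ for $N=5$ with 18, lie just above $V_4=0.32380\ldots$ and $V_5=0.20819\ldots$, as they must.

Two questions remain open. The first is the case $N=3$, where our proof of (\ref{bell}) fails: step (\ref{sqrt}) is not available, and $\sum_mm^{2-N}$ diverges. The local model still gives $V_{cr}(3)\geq V_3=0.49132\ldots$. For comparison, the upper bound $0.4916$ is established in \cite{DIB}, and the value $0.49132$ is reported for 224 settings in \cite{DVP}, where the local bounds of the largest instances are found heuristically. We do not claim that $V_{cr}(3)=V_3$. The second is the exact position of $V_{all}(N)$ in the interval (\ref{all}). For three particles and projective measurements, the computer-generated model of \cite{DIB} reaches $0.4637$, well above our general lower bound.

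\begin{thebibliography}{99}
\bibitem{GHZ} D. M. Greenberger, M. A. Horne, and A. Zeilinger, in \emph{Bell's Theorem, Quantum Theory and Conceptions of the Universe}, edited by M. Kafatos (Kluwer, Dordrecht, 1989), p. 69.
\bibitem{MERMIN} N. D. Mermin, Phys. Rev. Lett. \textbf{65}, 1838 (1990); M. Ardehali, Phys. Rev. A \textbf{46}, 5375 (1992); A. V. Belinskii and D. N. Klyshko, Phys. Usp. \textbf{36}, 653 (1993).
\bibitem{ZK} M. \.Zukowski and D. Kaszlikowski, Phys. Rev. A \textbf{56}, R1682 (1997); arXiv:quant-ph/9910045.
\bibitem{NLP} K. Nagata, W. Laskowski, and T. Paterek, Phys. Rev. A \textbf{74}, 062109 (2006).
\bibitem{ZUK} M. \.Zukowski, Phys. Lett. A \textbf{177}, 290 (1993).
\bibitem{CAI} J. Cai \emph{et al.}, arXiv:2607.23574.
\bibitem{VP} T. V\'ertesi and K. F. P\'al, Phys. Rev. A \textbf{84}, 042122 (2011).
\bibitem{DIB} S. Designolle, G. Iommazzo, M. Besan\c{c}on, S. Knebel, P. Gel\ss, and S. Pokutta, Phys. Rev. Research \textbf{5}, 043059 (2023). Values are quoted from the corrected version of arXiv:2302.04721.
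\bibitem{DVP} S. Designolle, T. V\'ertesi, and S. Pokutta, Phys. Rev. A \textbf{109}, 022205 (2024); arXiv:2310.20677.
\bibitem{KRIVINE} J.-L. Krivine, Adv. Math. \textbf{31}, 16 (1979). His result implies $V_{cr}(2)=1/\sqrt2$; see A. Ac\'in, N. Gisin, and B. Toner, Phys. Rev. A \textbf{73}, 062105 (2006). Since $V_2=2/3$, formula (\ref{main}) does not extend to two particles.
\bibitem{BG} C. Branciard and N. Gisin, Phys. Rev. Lett. \textbf{107}, 020401 (2011).
\bibitem{RENNER} M. J. Renner, Phys. Rev. Lett. \textbf{132}, 250202 (2024); see also Y. Zhang and E. Chitambar, \emph{ibid.} \textbf{132}, 250201 (2024).
\bibitem{ZHANG} Y. Zhang, A. Zang, X. Bai, and Y. Chen, arXiv:2612.41286.
\bibitem{DC} W. D\"ur and J. I. Cirac, Phys. Rev. A \textbf{61}, 042314 (2000).
\bibitem{LOU} E. R. Loubenets, \emph{Full Bell locality of a noisy state for $N\geq3$ nonlocally entangled qudits}, J. Phys. A \textbf{50} (2017); arXiv:1611.06723.
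\end{thebibliography}
\end{document}
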